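\documentclass[11pt,DIV=12]{scrartcl}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\smid}{\mathbin{;}}
\newcommand{\onot}{\mathcal O}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\var}{\operatorname{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Learning definable hypotheses on trees in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of finding a classifier for the nodes of a large labeled tree $T$ that is definable in monadic second-order logic (MSO) and agrees with a training set $S$. Grienenberger and Ritzert showed that after a linear indexing phase this takes time $\onot(|S|\log|T|)$. We reduce the learning time to $\onot(|S|)$, which is optimal. The algorithm is deterministic, accepts the examples in any order, and increases neither the quantifier rank nor the number of parameters. If the examples arrive one at a time, we maintain a consistent hypothesis in constant amortized time per example. For examples that are tuples of nodes we also obtain linear learning time, using a larger but constant number of parameters.
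\end{abstract}

\section{Introduction}

This paper is about the time needed to learn a property of the nodes of a labeled tree, in the logical framework of Grohe and Tur\'an \cite{GT04}. The data is held in a \emph{background tree} $T$. The learner receives a \emph{training set} $S\subseteq V(T)\times\{+,-\}$ and has to produce an MSO formula $\phi(x\smid\bar y)$ together with a tuple $\bar v$ of nodes, the \emph{parameters}. The resulting \emph{hypothesis} classifies a node $u$ as positive if and only if $T\models\phi(u,\bar v)$. It is \emph{consistent} if it reproduces every classification in $S$. The quantifier rank $q$ and the number $\ell$ of parameters are fixed in advance, so a hypothesis cannot simply list the examples.

\begin{example}
Let $T$ be the directory tree of a file server. An administrator marks some files as obsolete and others as still needed. One explanation of the marks could be that the obsolete files are the log files below a directory $v_1$, except for those below a directory $v_2$. The shape of this rule is the formula and the two directories are its parameters. The learner has to discover both.
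\end{example}

A learner that can only walk along the edges of $T$ needs time linear in $|T|$, even on strings and with a bounded number of examples \cite{GLR17}. The work is therefore divided into two phases. An \emph{indexing phase} prepares $T$ once, before any example is known. The \emph{learning phase} then uses the index to process a training set. Grienenberger and Ritzert \cite{GR19} achieved indexing time $\onot(|T|)$ and learning time $\onot(|S|\log|T|)$. We determine the optimal learning time.

\subsection{Our Results}

Our main result removes the dependence on the tree from the learning phase, at no cost in the dependence on the training set.

\begin{theorem}\label{thm:main}
There is a deterministic consistent MSO learning algorithm on trees with indexing time $\onot(|T|)$ and learning time $\onot(|S|)$.
\end{theorem}

The precise statement is Theorem~\ref{thm:model}. The hypothesis respects the given bounds $q$ and $\ell$, and it even has the least possible number of parameters. The learning time is optimal for every $\ell\ge1$. Indeed, suppose a learner ignores the classification of one example in an all-positive training set. Then it gives the same answer when this example is made negative, although the new training set is consistent with the formula $x\neq y$.

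The natural way to use an index is to run an automaton over the examples in tree order. This requires sorting them, and it is open whether integers can be sorted in linear time. We avoid sorting by using the learner's freedom to choose the formula. The parameters cut the tree into connected zones. A consistent formula exists exactly if no zone contains two indistinguishable examples with opposite classifications, and this condition is inherited by smaller zones. Learning thus becomes a tree partitioning problem. We solve it by a bounded search tree, each step of which is a median search.

We also improve the online algorithm of \cite{GR19}, which spends time $\onot(\log^2|T|)$ per example, to constant amortized time (Theorem~\ref{thm:online}). Finally, \cite{GR19} asks about examples that are tuples of nodes. For these we obtain learning time $\onot(|S|)$ as well, with a hypothesis that has a larger constant number of parameters (Theorem~\ref{thm:tuples}).

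One variant stays short of linear time. If the formula is prescribed and only the parameters are to be found, our bound is $\onot(|S|)$ plus the time to sort $S$ (Theorem~\ref{thm:parameter}).

\subsection{Related work}

Indexing for MSO learning was introduced by Grohe, L\"oding and Ritzert \cite{GLR17}, who used factorization forests to obtain learning time $\onot(|S|)$ on strings. The logarithmic factor in \cite{GR19} comes from combining this method with a heavy path decomposition. Van Bergerem, Grohe and Runde \cite{BGR25} treat graphs of bounded clique-width without an index. Their running time is linear in the size of the graph when the examples are vertices. For tuples it is quadratic in the size of the graph and polynomial in $|S|$, with a degree that depends on the fixed quantities. They also prove a hardness result for tuples when no additional parameters are allowed.

Adding an example can be viewed as relabeling a node. Answers to MSO queries can be maintained in time $\onot(\log|T|)$ per relabeling \cite{ABM18}, and truth values of sentences in time $\onot(\log|T|/\log\log|T|)$ \cite{ABJP25}. For arbitrary relabelings there is a lower bound of $\Omega(\log|T|/\log\log|T|)$ \cite{ABMN19}, so our online bound cannot come from such general methods.

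Colcombet's deterministic factorizations \cite{Col07} give constant-time access to MSO queries on trees, see also \cite{KS13}. Chrzanowski \cite{Chr21} and Pilipczuk et al.\ \cite{PSSTV22} re-evaluate a tree automaton after a batch of relabelings in time independent of $|T|$, working through the changed nodes in tree order. Our index is of this kind, extended to return witnesses, and Theorem~\ref{thm:parameter} is a modest extension of these results. Sorting $m$ integers takes deterministic time $\onot(m\log\log m)$ \cite{Han04} or expected time $\onot(m\sqrt{\log\log m})$ \cite{HT02}. See \cite{PW26} for the state of the linear-time question.

We use several other classical ideas: the composition of logical types (see \cite{Lib04}), bottom-up greedy partitioning of trees \cite{KM77}, prune and search \cite{Meg83}, and the postponed median splits of deferred data structures \cite{KMR88}.

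\section{Preliminaries}

A tree is a structure $T=(V(T),E_1,E_2,\le,R_1,\dots,R_r)$ as in \cite[Section~2]{GR19}. Every node has at most one first child, given by $E_1$, and at most one second child, given by $E_2$. The $R_i$ are labels, and $u\le v$ means that $u$ is an ancestor of $v$, where $u=v$ is allowed. Unranked trees and the signature without $\le$ are discussed in Section~\ref{sec:signatures}. We write $T_u=\{v\mid u\le v\}$, and $\lca(u,v)$ for the lowest common ancestor. For background on MSO, Ehrenfeucht--Fra\"iss\'e games and tree automata see \cite{Lib04,Tho97}.

The numbers $q,\ell,r$ are fixed. A quantity is \emph{bounded} if it is at most some function of these numbers, and the $\onot$-notation hides such functions.

\subsection{Learning Model}

Let $\mso[q,\ell+1]$ be the class of MSO formulas $\phi(x\smid y_1,\dots,y_\ell)$ of quantifier rank at most $q$. In \emph{model learning} the algorithm may return any consistent hypothesis with a formula from this class. In \emph{parameter learning} the formula is prescribed.

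For a set $B$ of nodes and tuples $\bar u,\bar u'$ of equal length, we write $\bar u\equiv_B\bar u'$ if they satisfy the same formulas of rank at most $q$ with parameters from $B$. The equivalence class of $\bar u$ is its \emph{type} $\tp_B(\bar u)$. If $|B|$ and the length of $\bar u$ are bounded, then so is the number of types, and each type is defined by one formula of rank at most $q$ with parameters from $B$.

A \emph{conflict over $B$} is a pair of examples $(u,+),(u',-)\in S$ with $u\equiv_Bu'$. It is then also a conflict over every subset of $B$. The set $B$ \emph{separates} $S$ if there is no conflict over $B$. The parameters of a consistent hypothesis separate $S$. Conversely, if $B$ separates $S$, then the disjunction of the types of the positive examples is a consistent hypothesis with parameters $B$. Model learning therefore amounts to finding a separating set of at most $\ell$ nodes. Surplus parameter variables are left unused.

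A set $K\subseteq S$ \emph{represents $S$ over $B$} if for each $(u,\lambda)\in S$ there is $(u',\lambda)\in K$ with $u\equiv_Bu'$. For bounded $B$ we always keep one example per type and classification, so that $K$ is bounded. For every $B'\subseteq B$, the set $K$ tells us whether $B'$ separates $S$, and if so it yields the formula.

\subsection{Access Model}

We use the word RAM with words of logarithmic length, and the learning phase has random access to the index. The training set is an unsorted list, possibly with repetitions, and $|S|\ge1$ denotes its length. After linear preprocessing, the following take constant time: comparing nodes in preorder, testing $\le$, computing lowest common ancestors \cite{HT84}, and finding the ancestor of a node at a given depth \cite{BF04}. Already for lowest common ancestors, constant time is impossible by following pointers alone \cite{HT84}. We also use that the element of a given rank in an unsorted list can be selected in linear time \cite{BFPRT73}.

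\subsection{PAC learning}

The hypotheses given by $\mso[q,\ell+1]$ have bounded VC dimension on trees \cite{GT04}. Hence a consistent learner reaches error $\varepsilon$ with confidence $1-\delta$ from $\onot(\frac1\varepsilon\log\frac1{\varepsilon\delta})$ random examples \cite{BEHW89}, and Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
After indexing time $\onot(|T|)$, the properties definable in $\mso[q,\ell+1]$ are PAC learnable in time $\onot(\frac1\varepsilon\log\frac1{\varepsilon\delta})$.
\end{corollary}

\section{Monadic Second-Order Logic}\label{sec:mso}

In this section we prove the following form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:model}
Let $q,\ell\in\mathbb N$ be fixed. There is a deterministic algorithm with indexing time $\onot(|T|)$ that, given a training set $S$, runs in time $\onot(|S|)$ and returns a consistent hypothesis with a formula from $\mso[q,\ell+1]$, or correctly reports that there is none. The hypothesis uses the least number of parameters possible at rank $q$.
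\end{theorem}

The construction of the index also gives a bound for parameter learning.

\begin{theorem}\label{thm:parameter}
Let $\phi(x\smid\bar y)$ be a fixed MSO formula. After indexing time $\onot(|T|)$, consistent parameters for $\phi$ can be found, if they exist, in time $\onot(|S|)$ plus the time to sort $S$ in preorder. In particular, deterministic time $\onot(|S|\log\log(|S|+2))$ suffices.
\end{theorem}

We first describe how parameters decompose the tree. We then construct the index and a data structure for searching among unsorted examples. Section~\ref{sec:algorithms} combines the three.

\subsection{Decomposing trees into zones}

Let $B$ be a set of nodes. Two nodes are in the same \emph{zone of $B$} if they have the same ancestors in $B$. Each zone is connected. Its highest node, the \emph{top}, is the root or belongs to $B$, and no other node of the zone belongs to $B$. The nodes without an ancestor in $B$ form the \emph{upper zone} $U(B)$, which may be empty. A \emph{hole} of a zone $P$ is a node outside $P$ whose parent is in $P$. Holes belong to $B$. We write $\partial P$ for the set consisting of the top and the holes. If $B'\subseteq B$, then every zone of $B'$ is a union of zones of $B$.

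Since $\le$ is in the signature, $u\equiv_Bu'$ implies that $u$ and $u'$ are in the same zone of $B$. So every conflict over $B$ \emph{lies in} one zone of $B$.

\begin{lemma}\label{lem:composition}
Let $Z$ be a zone of $B$.
\begin{enumerate}
\item[(a)] Let $\bar u,\bar u'$ have all entries in $Z$ and let $\bar w,\bar w'$ have no entry in $Z$. If $\bar u\equiv_B\bar u'$ and $\bar w\equiv_B\bar w'$, then $\bar u\bar w\equiv_B\bar u'\bar w'$.
\item[(b)] If $u\in Z$, $u\equiv_Bu'$ and $D\cap Z\subseteq B$, then $u\equiv_{B\cup D}u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Duplicator has winning strategies in the $q$-round MSO games for $\bar u,\bar u'$ and for $\bar w,\bar w'$, both with the nodes of $B$ as constants. She answers an element move in $Z$ by the first strategy and any other element move by the second. Both strategies preserve atomic formulas over $B$, so her answer is in the same zone as the move. For a set move she obtains answers $X_1,X_2$ from the two strategies and plays $(X_1\cap Z)\cup(X_2\setminus Z)$.

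This preserves all atomic formulas, except possibly those relating a node in $Z$ to a node outside $Z$. But nodes $z,z'$ in different zones are distinct, and they satisfy
\begin{align*}
z\le z'&\iff z\le b\le z'\text{ for some }b\in B,\\
E_i(z,z')&\iff E_i(z,b)\text{ and }b=z'\text{ for some }b\in B.
\end{align*}
So these relations are determined by atomic formulas over $B$ and are preserved too. For (b), apply (a) with $\bar w=\bar w'$ an enumeration of $D\setminus Z$.
\end{proof}

We refer to part (b) as \emph{locality}. In particular, a conflict can only be resolved by adding a node from its own zone.

To keep zones simple, we call a set $B$ \emph{closed} if it contains the root and, for any two incomparable nodes in $B$, their lowest common ancestor and both of its children.

\begin{lemma}\label{lem:closed}
Every set $A$ has a least closed superset $\cl(A)$, and $|\cl(A)|\le4|A|+1$. If $B$ is closed and $P$ is a zone of $B$, then $|\partial P|\le3$, the set $B\cup P$ is closed, and $P$ is a zone of every $B'$ with $\partial P\subseteq B'\subseteq B$.
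\end{lemma}

\begin{proof}
Add to $A$ the root, the at most $|A|$ lowest common ancestors of incomparable pairs from $A$, and their children. Apart from the root, every added node is an ancestor of a node in $A$. Incomparable ancestors of $a,a'\in A$ have the lowest common ancestor $\lca(a,a')$. So the resulting set is closed, and it is clearly the least one.

Let $a$ be the top of $P$. Two distinct holes are incomparable, and their lowest common ancestor lies in $P\cap B=\{a\}$. In that case both children of $a$ are in $B$ and $P=\{a\}$. Hence $|\partial P|\le3$.

Next let $z\in P$ and $z'\in B\cup P$ be incomparable. If $z'\in T_a$, then $\lca(z,z')\in P$, and its children are in $P$ or are holes. Otherwise $z'\in B$ is incomparable with $a$ and $\lca(z,z')=\lca(a,z')$. So $B\cup P$ is closed. The last statement holds because $P$ is $T_a$ minus the subtrees at the holes, and $P\cap B=\{a\}$.
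\end{proof}

\subsection{Tree automata and the index}

We use the following theorem of Colcombet. The linear time bound is stated in \cite[Theorem~5.5 of the arXiv version]{PSSTV22}.

\begin{theorem}[\cite{Col07}]\label{thm:colcombet}
Let the edges of $T$ be labeled by elements of a fixed finite semigroup. For $a<b$ let $M(a,b)$ be the product of the labels from $a$ down to $b$. In time $\onot(|T|)$ one can assign to the nodes \emph{levels} from $\{1,\dots,N\}$, where $N$ depends only on the semigroup, with the following property. If $w_1<\dots<w_t$ have the same level and no node between $w_1$ and $w_t$ has a larger level, then
\[
M(w_i,w_j)\,M(w_{i'},w_{j'})=M(w_i,w_j)\qquad\text{for all }i<j\text{ and }i'<j'.
\]
\end{theorem}

\begin{lemma}\label{lem:index}
Let $\psi(\bar X,\bar y)$ be a fixed MSO formula. In time $\onot(|T|)$ one can build an index for the following queries. Given sets $\bar A$ as lists in preorder of total length $m$, return a tuple $\bar v$ with $T\models\psi(\bar A,\bar v)$ or report that there is none. A query takes time $\onot(m+1)$.
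\end{lemma}

\begin{proof}
Take a deterministic bottom-up automaton for $\psi$, which reads $T$ with the free variables marked at the nodes. We let each state $p$ record the set $\var(p)$ of those variables from $\bar y$ that are marked in the subtree, and we leave transitions undefined if such a variable is marked twice. A \emph{placement} is a partial map from the variables $\bar y$ to nodes. Until the last paragraph of the proof, the sets $\bar X$ are empty.

Let $\Gamma(v)$ be the set of states that are reached at $v$ under some placement in $T_v$. We compute these sets bottom-up and store one placement for each state. For $a<b$, let $M(a,b)$ be the set of pairs $(p,p')$ such that, for some placement in $T_a\setminus T_b$, state $p'$ at $b$ leads to state $p$ at $a$. Such a placement \emph{realizes} the pair, and its domain is $\var(p)\setminus\var(p')$. We have $M(a,c)=M(a,b)M(b,c)$ for $a<b<c$, where the product is the composition of relations. For an edge $(a,b)$ we obtain $M(a,b)$, with realizing placements, from the set $\Gamma$ at the other child of $a$, if there is one.

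Compute levels by Theorem~\ref{thm:colcombet}. For each level, the nodes of that level form a forest under $\le$. We prepare it for ancestor queries by depth and store at every node of $T$ its lowest proper ancestor of that level. Given $a<b$, we can then find in constant time the largest level $h$ strictly between $a$ and $b$, the number $t$ of nodes $w_1<\dots<w_t$ of level $h$ strictly between them, and any particular $w_i$.

We claim that $M(a,b)$ can be computed in constant time, together with a realizing placement for each pair. We use induction on $h$, with edges as the base case. If $t\le3$, we split the path at the $w_i$ and compose. Otherwise the induction hypothesis gives $M(a,w_1)$, $M(w_t,b)$ and
\[
e=M(w_1,w_2),\qquad g=M(w_2,w_3)=M(w_2,w_{t-1}),\qquad f=M(w_{t-1},w_t).
\]
By Theorem~\ref{thm:colcombet} we have $M(w_1,w_t)=e$, and $e(gf)^i=e$ and $f(gf)^i=f$ for all $i\ge0$. It remains to realize a pair $(p,p')\in e$ between $w_1$ and $w_t$. Write $e=e(gf)^{|\bar y|+1}$ and take a corresponding chain of states from $p$ to $p'$. Along the chain the sets $\var(\cdot)$ only shrink. So one of the $|\bar y|+1$ factors $g$ is traversed by a pair $(p_1,p_2)$ with $\var(p_1)=\var(p_2)$. The part of the product before this factor equals $e$, and the part after it equals $f$. Thus
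\[
(p,p_1)\in M(w_1,w_2),\qquad(p_1,p_2)\in M(w_2,w_{t-1}),\qquad(p_2,p')\in M(w_{t-1},w_t),
\]
and the middle pair is realized by the empty placement. We find such $p_1,p_2$ by trying all states and return the union of the two outer placements. This proves the claim.

To answer a query, let $A$ consist of the root, the listed nodes and their lowest common ancestors. It suffices to take lowest common ancestors of nodes that are consecutive in preorder, and the tree induced by $\le$ on $A$ is built with a stack in time $\onot(m+1)$. We process $A$ bottom-up and compute at each $a\in A$ the reachable states, each with a placement, now taking $\bar A$ into account. For a child $c$ of $a$ with $T_c\cap A=\emptyset$ we use $\Gamma(c)$. Otherwise $T_c\cap A$ has a highest node $a'$, and we use the states at $a'$, composed with $M(c,a')$ if $c\ne a'$. Each node of $A$ takes constant time. An accepting state at the root gives $\bar v$.
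\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parameter}]
As in \cite{GLR17,GR19}, consistency is expressed by
\[
\psi(X_+,X_-,\bar y)=\forall x\,\bigl((X_+(x)\to\phi(x,\bar y))\land(X_-(x)\to\neg\phi(x,\bar y))\bigr).
\]
Sort the examples, for instance by the algorithm of \cite{Han04}, and apply Lemma~\ref{lem:index}.
\end{proof}

From now on we apply Lemma~\ref{lem:index} only to boundedly many singleton sets, so that sorting is trivial. It lets us do two things in constant time. We can compute a type over a bounded set by evaluating finitely many formulas. And for a fixed formula $\vartheta(\bar z,y)$ and given nodes $\bar a$, we can find a node $v$ with $T\models\vartheta(\bar a,v)$ if one exists. We call this a \emph{witness query}.

\subsection{Searching among unsorted examples}

\begin{lemma}\label{lem:centroid}
Given a list of $s\ge1$ nodes from a zone $P$, one can find in time $\onot(s)$ a \emph{centroid} $c\in P$. This is a node such that at most $s/2$ entries lie outside $T_c$, and at most $s/2$ entries lie in $T_{c'}$ for each child $c'$ of $c$.
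\end{lemma}

\begin{proof}
Select the entry $x$ of rank $\lceil s/2\rceil$ in preorder. Subtrees are intervals in preorder, so every subtree with more than $s/2$ entries contains $x$. An entry $u$ is below an ancestor $z$ of $x$ if and only if $z\le\lca(x,u)$. Select the node $c$ that has rank $\lfloor s/2\rfloor+1$ among the $s$ nodes $\lca(x,u)$, ordered from low to high. It is the lowest ancestor of $x$ whose subtree has more than $s/2$ entries, and therefore a centroid. It lies in $P$ because $P$ is connected.
\end{proof}

The following data structure is used in both the batch and the online algorithm. Fix a set $F$ of at most $2\ell$ nodes. A \emph{window} for a growing training set $S$ consists of
\begin{itemize}
\item a bounded closed set $B\supseteq F$,
\item a \emph{region} $P$ that is a union of zones of $B$,
\item the list $L$ of the examples in $P$, and
\item a bounded set $K$ that represents all of $S$ over $B$.
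\end{itemize}
Initially $S$ is empty, $B=\cl(F)$ and $P=V(T)$. \emph{Inserting} an example updates $L$ and $K$ in constant time. We may also \emph{narrow} the window to a zone $P'\subseteq P$ of $B$ that has more than one node. To do so, we delete from $L$ the examples outside $P'$ and choose a \emph{pivot} $c\in P'$. The pivot is a centroid of $L$ if $L$ is nonempty, and is supplied by the caller otherwise. We then replace $P$ by $P'$, replace $B$ by
\[
B'=\cl\bigl(F\cup\partial P'\cup\{c\}\cup\{\text{children of }c\}\bigr),
\]
and replace $K$ by representatives of $K\cup L$ over $B'$.

\begin{lemma}\label{lem:window}
Narrowing yields a window again. If a zone $P'$ of $B$ contains no example, then $K$ represents $S$ over $B\cup P'$. Any sequence of operations with $m$ insertions and $n_0$ narrowings to zones without examples has at most $2m+n_0$ narrowings and takes time $\onot(m+n_0+1)$.
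\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closed}, $B'$ is bounded and contained in the closed set $B\cup P'$. As $\partial P'\subseteq B'$, the set $P'$ is a union of zones of $B'$. By locality, an example outside $P'$ is equivalent to its old representative even over $B\cup P'$. The examples inside $P'$ are all in $L$. This proves the first two statements.

Let $s_j$ be the length of $L$ just after the $j$th narrowing, with $s_0=0$. Let $i_j$ be the number of insertions between this moment and the next narrowing. After a narrowing, $\{c\}$ is a zone. Every other zone in the region is disjoint from $T_c$ or lies below one child of $c$, and so contains at most half of the list. Therefore $s_{j+1}\le s_j/2+i_j$, which gives $\sum_js_j\le2m$. In particular, at most $2m$ narrowings go to a zone with an example. The $(j+1)$st narrowing takes time $\onot(1+s_j+i_j)$, and the time bound follows.
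\end{proof}

\subsection{Algorithms}\label{sec:algorithms}

The learner has three parts. The indexing algorithm does not depend on $S$. The branching algorithm chooses the parameters one after another from at most two options each. The search algorithm computes these options.

\paragraph*{The indexing algorithm}
We prepare $T$ for preorder comparisons and lowest common ancestors. We apply Lemma~\ref{lem:index} to the formulas needed to compute types over the bounded sets that occur, and to the formulas of the witness queries below. Only boundedly many formulas are involved, so this takes time $\onot(|T|)$.

\paragraph*{The branching algorithm}
Call a set $C$ \emph{sound} if every conflict over $C$ lies in the upper zone $U=U(C)$. The empty set is sound. Suppose that $C$ is sound and does not separate $S$. Then $U$ is nonempty, and it is closed under ancestors. For $v\in U$, the set $U\cap T_v$ is the zone of $C\cup\{v\}$ with top $v$.

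A node $v$ is \emph{bad} if some conflict over $C\cup\{v\}$ lies in $U\cap T_v$. Only nodes of $U$ can be bad. A node is \emph{critical} if it is bad and has no bad child. If the root is not bad, then the root is the only \emph{option} for $C$. Otherwise we fix one critical node, and the options are its children in $U$. In either case there are at most two options, they lie in $U$, and they are not bad.

\begin{lemma}\label{lem:exchange}
For every option $c$, the set $C\cup\{c\}$ is sound. If $D\subseteq U$ and $C\cup D$ separates $S$, then there is an option $c$ such that $D\cap T_c\ne\emptyset$ and $C\cup\{c\}\cup(D\setminus T_c)$ separates $S$.
\end{lemma}

\begin{proof}
A conflict over $C\cup\{c\}$ is a conflict over $C$, so it lies in $U$. It does not lie in $U\cap T_c$, because $c$ is not bad. Hence it lies in $U\setminus T_c=U(C\cup\{c\})$, which proves soundness.

As $C$ does not separate $S$, the set $D$ is nonempty. So $D$ meets $T_c$ if the option $c$ is the root. Otherwise let $v$ be the critical node, and consider a conflict over $C\cup\{v\}$ in $U\cap T_v$. If $D$ had no node strictly below $v$, locality would make this a conflict over $C\cup D$. Thus $D$ meets $T_c$ for some child $c$ of $v$. Since $D\subseteq U$, we have $c\in U$, and $c$ is an option.

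Finally, suppose there is a conflict over $C\cup\{c\}\cup(D\setminus T_c)$. By soundness of $C\cup\{c\}$ it lies outside $T_c$, and so its whole zone is disjoint from $T_c$. By locality it remains a conflict when $D\cap T_c$ is added. This contradicts the assumption that $C\cup D$ separates $S$.
\end{proof}

The branching algorithm starts with $C=\emptyset$. If $C$ separates $S$, it records $C$. Otherwise, if $|C|<\ell$, it continues recursively with $C\cup\{c\}$ for every option $c$. There are fewer than $2^{\ell+1}$ calls. Let $\mathcal G$ be the family of recorded sets.

The next lemma shows that $\mathcal G$ contains a smallest separating set. It also locates all other smallest separating sets, which we need in Section~\ref{sec:online}. For $C=\{c_1,\dots,c_k\}$, a \emph{transversal} of $C$ is a set of $k$ nodes that has, for each $i$, one node in the zone of $C$ with top $c_i$.

\begin{lemma}\label{lem:transversal}
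Let $k\le\ell$ be the least size of a separating set. Then every separating set $D$ of size $k$ is a transversal of some $C\in\mathcal G$ with $|C|=k$.
\end{lemma}

\begin{proof}
Put $C_0=\emptyset$ and $D_0=D$. We maintain that $C_i$ is a sound set of size $i$ visited by the algorithm, that $D_i\subseteq U(C_i)$, that $C_i\cup D_i$ separates $S$, and that $i+|D_i|\le k$. If $C_i$ does not separate $S$, then $D_i\ne\emptyset$ and so $i<\ell$. We then take the option $c_{i+1}$ from Lemma~\ref{lem:exchange} and put $C_{i+1}=C_i\cup\{c_{i+1}\}$ and $D_{i+1}=D_i\setminus T_{c_{i+1}}$. This preserves all four conditions.

The process ends with some $C_j\in\mathcal G$, where $j\le k$. By minimality $j=k$. Hence every step removes exactly one node of $D$, and step $i$ removes a node of $U(C_{i-1})\cap T_{c_i}$. The lowest ancestor of this node in $C_k$ is $c_i$, because it has no ancestor in $C_{i-1}$ and the later options lie outside $T_{c_i}$.
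\end{proof}

\paragraph*{The search algorithm}
It remains to compute the options.

\begin{lemma}\label{lem:search}
Let $C$ be a sound set of fewer than $\ell$ nodes that does not separate $S$. The options for $C$ can be computed in time $\onot(|S|)$.
\end{lemma}

\begin{proof}
Open a window with $F=C$ and insert all examples. Since $K$ represents $S$ over $B\supseteq C$, we can decide in constant time whether a node of $B$ is bad. If the root is not bad, we are done.

Otherwise we maintain the invariant that $B\cap P$ contains a bad node and that no hole of $P$ is bad. This holds for $P=V(T)$, which has no holes. Choose a bad node $a\in B\cap P$ that has no bad proper descendant in $B\cap P$, and let $P'$ be its zone. Each hole of $P'$ is either a proper descendant of $a$ in $B\cap P$ or a hole of $P$, so it is not bad. Walking down from $a$ through bad children thus ends at a critical node in $P'$. There are three cases.
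\begin{itemize}
\item If $P'=\{a\}$, then $a$ is critical.
\item If $P'$ has more than one node and contains an example, we narrow the window to $P'$ and repeat. The invariant is preserved because $a\in\partial P'$ stays in $B$.
\item If $P'$ has more than one node and contains no example, then $K$ represents $S$ over $B\cup P'$. This set contains all nodes of $P'$ and their children. So ``$y\in P'$ and $y$ is critical'' can be evaluated with $K$ in place of $S$. It is then an MSO formula in $y$ and the boundedly many nodes of $K$, $C$ and $\partial P'$. One witness query returns a critical node.
\end{itemize}
By Lemma~\ref{lem:window} the total time is $\onot(|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Each of the boundedly many calls of the branching algorithm tests separation in one pass over $S$ and applies Lemma~\ref{lem:search} at most once. All sets in $\mathcal G$ separate $S$ and have size at most $\ell$. By Lemma~\ref{lem:transversal}, $\mathcal G$ contains a smallest separating set whenever there is one of size at most $\ell$. If $\mathcal G$ is empty, we report that no consistent hypothesis exists. Otherwise we return a smallest $C\in\mathcal G$ and the disjunction of the types over $C$ of the positive examples.
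\end{proof}

\subsection{Other signatures}\label{sec:signatures}

In \cite[Section~4]{GR19} the relation $\le$ is dropped from the signature, as it is definable in MSO. Theorem~\ref{thm:model} applies to training sets that are consistent with such formulas. Eliminating $\le$ from its output raises the rank by at most $3$ and leaves the parameters unchanged. To keep the rank exactly in this smaller signature, one can apply Theorem~\ref{thm:parameter} to each of the finitely many formulas, at the cost of one sort.

An unranked tree has relations $E_1$ (first child), $E_2$ (next sibling), $\le$ (ancestor) and $\preceq$ (sibling order). View it as a binary tree via $E_1,E_2$, add the ancestor relation $\sqsubseteq$ of this binary tree to the signature, and define zones by $\sqsubseteq$. All relations are MSO definable in the binary tree, so the index is available. Lemma~\ref{lem:composition} also remains true: for $z,z'$ in different zones, $z<z'$ holds if and only if $z<b\sqsubseteq z'$ for some $b\in B$, and $z\prec z'$ holds if and only if $z\prec b\preceq z'$ for some $b\in B$. Hence all our results carry over. Replacing $a\sqsubseteq z$ by $\exists z'(a\preceq z'\land z'\le z)$ returns to the original signature and raises the rank by at most $1$.

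\section{Online learning of MSO formulas}\label{sec:online}

We now let the examples arrive one at a time and require a consistent hypothesis after each of them.

\begin{theorem}\label{thm:online}
Let $q,\ell\in\mathbb N$ be fixed. There is a deterministic online algorithm with indexing time $\onot(|T|)$ that, after each example, returns a hypothesis from $\mso[q,\ell+1]$ consistent with all examples so far, or correctly reports that there is none. For every $m$, the first $m$ examples take total time $\onot(m)$.
\end{theorem}

The options of Section~\ref{sec:algorithms} may change with every example, so we do not maintain them. We use them only to confine each parameter to a zone of its own. Within its zone, a parameter is then found by a binary search that advances only when a conflict forces it to. We begin with the case in which all parameters but one are fixed.

\begin{lemma}\label{lem:tracker}
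Let $C$ and $W$ be sets of at most $\ell$ nodes and let $Z$ be a zone of $C$. For a growing training set, call $y\in Z$ \emph{valid} if $W\cup\{y\}$ separates it. There is a data structure, called a \emph{tracker}, that processes $m$ insertions in time $\onot(m+1)$. As long as a valid node exists, it holds a valid node $y$ and a bounded set that represents the training set over $C\cup\{y\}$. Once there is no valid node, it \emph{dies}.
\end{lemma}

\begin{proof}
We use a window with $F=C\cup W$ and keep all valid nodes inside its region $P$. Insertions preserve this, since they cannot make a node valid. At the start and after each insertion we run the following loop.
\begin{enumerate}
\item Use $K$ to test the nodes of $B\cap Z$. If one of them is valid, hold it together with $K$ and leave the loop.
\item Otherwise, for each $b\in B\cap Z$, take from $K$ a conflict over $W\cup\{b\}$, and let $Y_b$ be the zone of $W\cup\{b\}$ in which it lies. Let $P'=P\cap Z\cap\bigcap_bY_b$. If $P'$ has at most one node, die.
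\item If $P'$ contains an example, narrow the window to $P'$ and repeat the loop.
\item Otherwise ask a witness query for a node $y\in P'$ such that $W\cup\{y\}$ separates $K$. If there is none, die. If there is one, narrow the window to $P'$ with pivot $y$, hold $y$ and $K$, and leave the loop.
\end{enumerate}
By locality every valid node lies in every $Y_b$, and hence in $P'$. The set $P'$ is a union of zones of $B$, and we claim that it consists of at most one zone. Two different zones of $B$ inside $Z$ differ in some ancestor $b\in B$. This $b$ lies in $Z$, because an ancestor outside $Z$ is an ancestor of all of $Z$. As $Y_b$ is contained in $T_b$ or disjoint from it, $Y_b$ contains at most one of the two zones. This proves the claim, and so the narrowings are legal.

If $P'$ is a single node, then this node is in $B\cap Z$ and was found invalid in step~1. In step~4, the set $K$ represents the training set over $B\cup P'$ by Lemma~\ref{lem:window}, so the witness query tests validity. The tracker therefore dies only if no valid node exists. Each run of the loop narrows at most once to a zone without examples, and Lemma~\ref{lem:window} gives the time bound.
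\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $S$ be the current training set and $k$ the least size of a set that separates it. This number never decreases. A \emph{phase} is a maximal period in which it has a fixed value $k\le\ell$, so there are at most $\ell+1$ phases. At the start of a phase we compute the family $\mathcal G$ of Section~\ref{sec:algorithms} and keep its sets of size $k$. The first phase has $k=0$ and $\mathcal G=\{\emptyset\}$. A set of size $k$ that separates $S$ later in the phase also separated the training set at its start. By Lemma~\ref{lem:transversal}, it is a transversal of some $C\in\mathcal G$.

Fix $C\in\mathcal G$, and let $Z_1,\dots,Z_k$ be its zones with tops in $C$. We write transversals as tuples $\bar y\in Z_1\times\dots\times Z_k$. Let $\bar w$ be $\bar y$ without its $i$th entry. The \emph{context} of $\bar y$ at $i$ consists of $C$, $i$, the type $\tp_C(\bar w)$, and the set
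\[
\bigl\{(\tp_C(u\bar w),\lambda)\bigm|(u,\lambda)\in S,\ u\notin Z_i\bigr\}.
\]
It can be computed in time $\onot(|S|)$, and only boundedly many contexts are possible in a phase. We keep at most one tracker per context. To create it, we apply Lemma~\ref{lem:tracker} to $C$, the zone $Z_i$ and the entries of $\bar w$, and insert the current training set. From then on the tracker receives only the new examples that lie in $Z_i$. The proofs of the following two claims are given afterwards.

\begin{claim}\label{claim:context}
Suppose that a tracker exists for the current context of $\bar y$ at $i$. A node $y\in Z_i$ is valid for this tracker if and only if $\bar y$, with $y_i$ replaced by $y$, separates $S$.
\end{claim}

For each $C\in\mathcal G$ we also maintain a bounded set $K_0$ that represents $S$ over $C$. A \emph{candidate} is a transversal of some $C\in\mathcal G$ whose $i$th entry, for every $i$, is held by a living tracker for $C$ and $Z_i$. There are boundedly many candidates.

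\begin{claim}\label{claim:test}
In constant time one can test whether a candidate separates $S$ and, if it does, write down a consistent hypothesis.
\end{claim}

When an example arrives, we update the trackers and the sets $K_0$ and test all candidates. If one of them separates $S$, we return its hypothesis. Otherwise we \emph{restart}. This means that we run the algorithm of Theorem~\ref{thm:model} on $S$. If it finds no hypothesis, then none will exist later either, and we report this from now on. If the least size of a separating set has grown, we discard all trackers and start a new phase. In both remaining situations, a new phase or the same one, we have a separating transversal $\bar y$ of some $C\in\mathcal G$. For $i=1,\dots,k$ in turn, we compute the context of $\bar y$ at $i$, create a tracker for it if none exists, and replace $y_i$ by the node this tracker holds. By Claim~\ref{claim:context}, the old $y_i$ is valid for the tracker, so the tracker is alive, and $\bar y$ still separates $S$ after the replacement. We return the hypothesis of the final tuple.

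Consider a restart that finds a hypothesis but neither starts a phase nor creates a tracker. Its final tuple would be a separating candidate that existed before the restart, which is impossible. Hence the number of restarts is bounded. Among the first $m$ examples, each restart takes time $\onot(m)$, and so does each of the boundedly many trackers. All other work takes constant time per example.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:context}]
Let $\bar w$ be $\bar y$ without its $i$th entry. Let $\bar w'$ be the tuple with which the tracker was created, and let $S'$ be the tracker's training set. Inside $Z_i$, the sets $S$ and $S'$ agree. Outside $Z_i$, the set $S'$ is unchanged since the creation. As the contexts are equal, $\bar w\equiv_C\bar w'$. So Lemma~\ref{lem:composition}(a) gives $uy\bar w\equiv_Cuy\bar w'$ for all $u\in Z_i$.

For each $(u,\lambda)\in S$ outside $Z_i$ there is $(u',\lambda)\in S'$ outside $Z_i$ with $u\bar w\equiv_Cu'\bar w'$, and conversely. For these, Lemma~\ref{lem:composition}(a) gives $uy\bar w\equiv_Cu'y\bar w'$. Altogether,
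\[
\{(\tp_\emptyset(uy\bar w),\lambda)\mid(u,\lambda)\in S\}=\{(\tp_\emptyset(u'y\bar w'),\lambda)\mid(u',\lambda)\in S'\}.
\]
Separation means on either side that no type occurs with both classifications.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:test}]
Let $\bar y$ be the candidate, and let $K_i\subseteq S$ be the set held by the tracker of $y_i$. An example in $Z_i$ has a representative in $K_i$ over $C\cup\{y_i\}$. The other entries of $\bar y$ lie outside $Z_i$, so by locality the two are equivalent over $C\cup\{y_1,\dots,y_k\}$. In the same way, $K_0$ supplies representatives for the examples in $U(C)$. Thus the bounded set $K_0\cup\dots\cup K_k$ represents $S$ over $\{y_1,\dots,y_k\}$.
\end{proof}

\section{Learning in higher dimensions}

Let now $S\subseteq V(T)^d\times\{+,-\}$ for a fixed $d$, and let formulas have $d$ instance variables. Conflicts and separation are defined as before, and bounded quantities may also depend on $d$.

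\begin{theorem}\label{thm:tuples}
For all $d,q,\ell\in\mathbb N$ there are a constant $\ell'$ and a deterministic algorithm with indexing time $\onot(|T|)$ and the following property. Given $S$ consistent with a hypothesis of rank at most $q$ with $\ell$ parameters, it returns in time $\onot(|S|)$ a consistent hypothesis of rank at most $q$ with at most $\ell'$ parameters.
\end{theorem}

\begin{proof}
By induction on $d$ we construct, for every $\ell\ge1$, a linear-time procedure that returns a bounded separating set or fails. It must not fail if some set $D$ of at most $\ell$ nodes separates $S$. For $d=0$ it returns $\emptyset$ if all classifications agree and fails otherwise. Let $d\ge1$.

For a zone $P$ of a closed set, let $S_P$ consist of the examples whose first entry is in $P$. A \emph{certificate} for $P$ is a set that separates $S_P$. We \emph{test} $P$ as follows. Divide $S_P$ into classes by the type over $\partial P$. Within a class, the same positions hold nodes of $P$, and the first position is one of them. Delete these positions and run the procedure for the smaller dimension with $\ell+3$ in place of $\ell$. If all runs succeed, then the union of $\partial P$ and their outputs is a bounded certificate. The test takes time $\onot(|S_P|+1)$.

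The test succeeds whenever $D\cap P\subseteq\partial P$. To see this, take two examples from one class whose shortened tuples $\bar w,\bar w'$ are equivalent over $\partial P\cup D$. Let $\bar v$ enumerate $D\setminus P$. Then $\bar w\bar v\equiv_{\partial P}\bar w'\bar v$, and the deleted parts are equivalent over $\partial P$. By Lemma~\ref{lem:composition}(a), applied to the zone $P$ of $\partial P$, the full tuples are equivalent over $D$, so they have the same classification. Thus $\partial P\cup D$, which has at most $\ell+3$ nodes, separates the shortened tuples of each class. In particular, singleton zones pass the test, and at most $\ell$ zones of any closed set fail it.

We now compute recursively a closed set $B$ of at most $12\ell+1$ nodes and a certificate for each of its zones. Every certificate will be empty or the output of a test. If $S$ is empty, we take the root and the empty certificate. Otherwise we proceed in three steps.
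\begin{enumerate}
\item Start with the set containing only the root and repeat the following $\lceil\log_2(2\ell)\rceil$ times. In every zone that contains first entries of examples, add a centroid of these entries and its children, and then take the closure. This gives a bounded closed set $B_0$ in which each zone with more than one node contains at most $|S|/(2\ell)$ first entries.
\item Test all zones of $B_0$, and fail if a singleton zone or more than $\ell$ zones fail. The set $S_1$ of examples with first entry in a failing zone has size at most $|S|/2$. Recursively obtain a closed set $B_1$ with certificates for $S_1$, and let $B_2=\cl(B_0\cup B_1)$. Each zone $P$ of $B_2$ inherits a certificate for $S$. If the zone of $B_0$ containing $P$ passed its test, we use that certificate. Otherwise $S_P\subseteq S_1$, and we use the certificate of the zone of $B_1$ containing $P$.
\item Try all closed sets $B\subseteq B_2$ with $|B|\le12\ell+1$. Zones of $B$ that are also zones of $B_2$ keep their certificates, and the others are tested. Return a set $B$ for which all these tests succeed, and fail if there is none.
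\end{enumerate}
If $D$ exists, it also separates $S_1$, and step~3 succeeds. Indeed, let $B$ be the closure of the union of the sets $\partial P$, taken over the at most $\ell$ zones $P$ of $B_2$ that meet $D$. By Lemma~\ref{lem:closed}, $|B|\le12\ell+1$ and these zones are zones of $B$. All other zones of $B$ avoid $D$ and pass the test.

Apart from the recursive call on at most half of the examples, the three steps take time $\onot(|S|)$. So the total time is linear. Finally, tuples that are equivalent over $B$ have their first entries in the same zone of $B$. The union of $B$ and the certificates of its zones is therefore a bounded set that separates $S$.
\end{proof}

\section{Conclusion}

After linear indexing, an MSO definable hypothesis on a tree can be learned in time proportional to the number of examples, even if a consistent hypothesis is required after each of them. The algorithms rely on the fact that a learner who may choose the formula can move a parameter to the top of a part of the tree that contains no conflict.

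A prescribed formula does not allow this move, and we do not know whether the sorting step in Theorem~\ref{thm:parameter} can be avoided. We also leave open whether the amortized bound of Theorem~\ref{thm:online} can be made to hold for every single example, and how small the number $\ell'$ in Theorem~\ref{thm:tuples} can be. As in earlier work, the hidden constants come from translating formulas into automata and can be very large.

\end{document}
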